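\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathptmx}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\A}{\mathrm{A}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\K}{\mathrm{K}}
\renewcommand{\L}{\mathrm{L}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\RO}{\mathrm{RO}}
\newcommand{\SO}{\mathrm{SO}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{\bf The quaternionic Hopf map and\\ Ravenel's conjecture on Burnside rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

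\begin{document}

\maketitle

\begin{abstract}
\noindent
Szymik has shown that Ravenel's conjecture on the chromatic filtration of Burnside rings is true rationally, true at height one for odd primes, and false at height one for the prime~$2$. We give a short proof of this theorem. The counterexample is identified, on the manifold~$S^1\times\RP^2$, with the Hopf map~$\nu$ on the top cell.
\end{abstract}

\section*{Introduction}

A finite set with an action of a finite group~$G$ determines a covering of the classifying space~$\B G$, and hence a stable transfer. This defines the Segal map on the Burnside ring~$\A(G)$. After choosing a prime~$p$, we can follow it by localization with respect to the~$n$-th Johnson--Wilson theory:
\begin{equation*}
\A(G)\longrightarrow[\,\Sigma^\infty_+\B G\,,\,\SS\,]\longrightarrow[\,\Sigma^\infty_+\B G\,,\,\L_n\SS\,].
\end{equation*}
Ravenel predicted that this composition kills a virtual~$G$-set whenever its number of fixed points is zero for every subgroup with at most~$n$ generators. Szymik~\cite{Szymik} confirmed the prediction for~$n=0$, and for~$n=1$ and odd~$p$. He refuted it for~$n=1$ and~$p=2$, by means of an element~$g$ in the Burnside ring of the Klein group~$V$.

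The hard part of his theorem is the counterexample. The proof in~\cite[Example~5.1]{Szymik} starts from Laitinen's calculation~\cite{Laitinen} in the homology of the space of units of the sphere spectrum. To carry it over to~$\L_1\SS$, it identifies the components of~$\Omega^\infty\L_1\SS$ with the space~$\mathrm{JO}$, uses the collapse of the Serre spectral sequence of~$\SO\to\mathrm{JO}\to\mathrm{BO}$, and factors the transfer through the reflection map and the~J-homomorphism.

Later work gives more information by heavier means. Carmeli and Yuan~\cite{CarmeliYuan} use higher semiadditive Grothendieck--Witt theory to show that the~$\K(1)$-local cardinality of~$\B C_2$ is~$1+\varepsilon$, with~$\varepsilon$ of order two. One can recover the counterexample from this, because the integral of~$g$ over~$\B V$ is~$3|\B C_2|-1-2|\B V|=\varepsilon$. Li~\cite{Li} determines the Hurewicz map from~$\A(G)$ to the~$\KU_G$-local sphere for all finite abelian groups, with Szymik's element as the basic example.

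The aim of this note is to replace these calculations by two geometric observations. First, up to sign, the element~$g$ is the product of the quaternionic Hopf map and the Euler class of the imaginary quaternions. Second, over~$S^1\times\RP^2$ the bundle of imaginary quaternions has a section with a single zero. Consequently, on this manifold~$g$ is~$\nu$ on the top cell, and all we need to know about~$\L_1\SS$ is that~$\nu$ is not divisible by~$2$ in it. No homology groups or spectral sequences appear.

Equivariant Hopf maps and their products with Euler classes are familiar objects; see~\cite{ArakiIriye} and~\cite{Balderrama} for the group of order two. The first observation is the quaternionic analogue of the well-known description of~$2-[C_2/e]$ by the complex Hopf map. What we add is their use, together with the test manifold, to detect~$g$. For the positive results we have no new idea: we follow Szymik, in a shorter form that needs one fibration sequence and covers all primes at once.

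Section~\ref{sec:background} fixes the notation and states the classical facts that we use. Section~\ref{sec:positive} contains the positive results, and Section~\ref{sec:counter} the counterexample. This completes the proof of Szymik's theorem. Section~\ref{sec:examples} discusses other groups, and corrects a side example in~\cite{Szymik}.

\section{The Segal map and the two filtrations}\label{sec:background}

\subsection{The filtrations}

For a subgroup~$U\leqslant G$, the mark~$\Phi^U\colon\A(G)\to\ZZ$ counts~$U$-fixed points. An element of~$\A(G)$ is determined by its marks. Let~$\J_n(G)$ be the common kernel of the~$\Phi^U$, where~$U$ runs through the subgroups that can be generated by at most~$n$ elements. We write~$\alpha$ for the Segal map, and~$\I_{n,p}(G)$ for the kernel of
\begin{equation*}
\A(G)\overset{\alpha}{\longrightarrow}[\,\Sigma^\infty_+\B G\,,\,\SS\,]\longrightarrow[\,\Sigma^\infty_+\B G\,,\,\L_n\SS\,]
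\end{equation*}
at the prime~$p$. Ravenel's conjecture, as recorded in~\cite[Conjecture~3.3]{Szymik}, asserts that~$\J_n(G)\subseteq\I_{n,p}(G)$ for all~$G$,~$n$, and~$p$.

\subsection{The Segal map}\label{sec:Segal}

We use the standard equivariant description of~$\alpha$; see~\cite{Segal},~\cite[Chapter~8]{tomDieck}, and~\cite{Adams:prerequisites}. The ring~$\A(G)$ is the ring of stable~$G$-maps~$S^0\to S^0$, and the mark~$\Phi^U$ is the degree on~$U$-fixed points. If~$Z$ is a finite pointed~$G$-complex that is free away from the base point, then the projection~$Z\to Z/G$ induces an isomorphism
\begin{equation}\label{eq:free}
\pi^0(Z/G)\cong\pi^0_G(Z)
\end{equation}
of reduced stable cohomotopy groups. For a finite free~$G$-complex~$Y$ and~$x\in\A(G)$, the pullback of~$\alpha(x)$ along the classifying map~$Y/G\to\B G$ corresponds under~\eqref{eq:free} to the composition
\begin{equation*}
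Y_+\longrightarrow S^0\overset{x}{\longrightarrow}S^0.
\end{equation*}
Finally, the image of~$\alpha(x)$ in~$\KO^0(\B G)$ is the virtual bundle associated with the permutation representation~$\RR x$.

\subsection{The first chromatic layer}\label{sec:layer}

The~$p$-completion of~$\L_1\SS$ is the~$\K(1)$-local sphere. It sits in a fibration sequence
\begin{equation}\label{eq:fibration}
\L_{\K(1)}\SS\longrightarrow\KO_p\xrightarrow{\ \psi^r-1\ }\KO_p
\end{equation}
whose first map is induced by the unit; see~\cite[Section~4]{Bousfield}. Here the subscript denotes~$p$-completion, and~$r$ generates~$(\ZZ/p^2)^\times$ if~$p$ is odd, while~$r=3$ if~$p=2$.

For~$p=2$, this gives~$\pi_3\L_{\K(1)}\SS\cong\ZZ_2/(3^2-1)=\ZZ/8$. The homomorphism from~$\pi_3\SS$ to this group is, up to a unit, the~$2$-primary part of the real~$e$-invariant. The real~$e$-invariant of the quaternionic Hopf map~$\nu$ is~$\pm1/24$ by~\cite[\S7]{Adams:J}. Therefore
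\begin{equation}\label{eq:nu}
\nu\notin2\,\pi_3\L_{\K(1)}\SS\qquad\text{at the prime }2.
\end{equation}

\section{Positive results}\label{sec:positive}

\subsection{The rational case}

\begin{theorem}\label{thm:rational}
We have~$\J_0(G)=\I_{0,p}(G)$ for all finite groups~$G$ and all primes~$p$.
\end{theorem}

\begin{proof}
The functor~$\L_0$ is rationalization, and~$\B G$ is rationally a point. Restriction to a point therefore identifies~$[\,\Sigma^\infty_+\B G\,,\,\L_0\SS\,]$ with~$\QQ$, and the image of~$x$ with~$\Phi^e(x)$.
\end{proof}

The same argument gives the bivariant form~\cite[Theorem~3.7]{Szymik}. Since~$\B H$ is also rationally a point, the map~$\Sigma^\infty_+\B G\to\L_0\Sigma^\infty_+\B H$ of a virtual~$H$-free~$(G,H)$-biset~$S$ is determined by its degree, which is the virtual cardinality of~$S/H$.

\subsection{Height one}

\begin{theorem}\label{thm:positive}
For all finite groups~$G$ and all primes~$p$ we have~$2\,\J_1(G)\subseteq\I_{1,p}(G)$. If~$p$ is odd, then~$\J_1(G)\subseteq\I_{1,p}(G)$.
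\end{theorem}

\begin{proof}
Let~$x\in\J_1(G)$. As~$\Phi^e(x)=0$, the class~$\alpha(x)$ lies on the summand~$\Sigma^\infty\B G$ of~$\Sigma^\infty_+\B G$. This summand is rationally trivial, and the fibre of the~$p$-completion map of~$\L_1\SS$ is rational. We may thus replace~$\L_1\SS$ by~$\L_{\K(1)}\SS$.

The character of~$\RR x$ has the value~$\Phi^{\langle t\rangle}(x)=0$ at each~$t\in G$, so that~$\RR x=0$. By~\eqref{eq:fibration}, the image of~$x$ in~$[\,\Sigma^\infty_+\B G\,,\,\L_{\K(1)}\SS\,]$ comes from~$\KO_p^{-1}(\B G)$. Multiplication by~$2$ on that group is complexification followed by realification, so it factors through~$\KU_p^{-1}(\B G)$.

By Atiyah's theorem~\cite{Atiyah}, the group~$\KU^{-1}(\B G)$ is zero, and~$\KU^0(\B G)$ is the completed representation ring. The latter is an inverse limit of finitely generated groups, so it receives no non-zero map from~$\ZZ/p^\infty$. Hence~$\KU_p^{-1}(\B G)=0$, and the image of~$2x$ vanishes. For odd~$p$, the number~$2$ is invertible on~$\L_1\SS$.
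\end{proof}

\section{The counterexample}\label{sec:counter}

Let~$V=\{\pm1\}^2$ be the Klein group, and let~$C_1,C_2,C_3$ be its subgroups of order two. Consider the element
\begin{equation*}
g=[V/C_1]+[V/C_2]+[V/C_3]-[V/e]-2
\end{equation*}
of~$\A(V)$. Its mark is~$-2$ at~$V$ and~$0$ at all other subgroups. In particular, it lies in~$\J_1(V)$.

\subsection{The Hopf map}

Write the quaternions as~$\HH=\RR\oplus W$, where~$W$ has the basis~$i,j,k$. We let~$(\sigma,\tau)\in V$ act on~$\HH$ by the algebra automorphism
\begin{equation*}
i\mapsto\sigma i,\qquad j\mapsto\tau j,\qquad k\mapsto\sigma\tau k.
\end{equation*}
Then the Hopf map
\begin{equation*}
S(\HH\oplus\HH)\longrightarrow\HH\cup\{\infty\}=S^{\HH},\qquad(y,z)\longmapsto yz^{-1}
\end{equation*}
is equivariant. It sends~$(1,0)$ to~$\infty$, and stereographic projection from~$(1,0)$ identifies its source with~$S^{W\oplus\HH}$. We obtain a stable~$V$-map~$h\colon S^W\to S^0$ whose underlying map is~$\pm\nu$. Let~$a\colon S^0\to S^W$ be the Euler class, that is, the inclusion of~$\{0,\infty\}$.

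\begin{proposition}\label{prop:Hopf}
We have~$ha=\pm g$ in~$\A(V)$.
\end{proposition}

\begin{proof}
We compare marks. If~$U$ is a proper subgroup, then~$W^U\neq0$. Hence~$a$ is null-homotopic on~$U$-fixed points, and~$\Phi^U(ha)=0$. On~$V$-fixed points,~$a$ is the identity, and the Hopf map is the double cover~$S(\RR\oplus\RR)\to\RR\cup\{\infty\}$. Hence~$\Phi^V(ha)=\pm2$.
\end{proof}

\subsection{A test manifold}

The group~$V$ acts freely on~$Y=S^1\times S^2$ by~$(\sigma,\tau)(u,v)=(\sigma u,\tau v)$. The quotient is~$M=\RP^1\times\RP^2$. We use coordinates~$u=(u_0,u_1)$ and~$v=(v_0,v_1,v_2)$. The top cell of~$M$ is given by~$u_1v_2\neq0$, and~$c\colon M_+\to S^3$ will denote the collapse onto it.

\begin{proposition}\label{prop:test}
The pullback of~$\alpha(g)$ along~$M\to\B V$ is~$\pm\nu c$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:Hopf} and Section~\ref{sec:Segal}, the pullback corresponds, up to sign, to the composition of~$h$ with the map~$Y_+\to S^W$ that sends all of~$Y$ to~$0$. A linear homotopy deforms the latter equivariantly into
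\begin{equation*}
s\colon Y\longrightarrow W,\qquad s(u,v)=u_0\,i+v_0\,j+u_1v_1\,k.
\end{equation*}
The zeros of~$s$ are the four points with~$u=(0,\pm1)$ and~$v=(0,0,\pm1)$. They form one orbit, which lies over the top cell. At each of them,~$(u_0,v_0,v_1)$ are local coordinates and~$u_1\neq0$, so that~$s$ is a local diffeomorphism.

Since~$Y$ is compact, the preimage of a small open ball around~$0\in W$ has the form~$V\times D$, where~$D$ is an open disc that~$s$ maps homeomorphically onto the ball. Pushing the complement of the ball radially to~$\infty$ deforms~$s$ equivariantly into a composition
\begin{equation*}
Y_+\longrightarrow V_+\wedge D^+\longrightarrow S^W.
\end{equation*}
Here~$D^+\cong S^3$ is the one-point compactification, the first map is the collapse, and the second restricts to a homeomorphism on~$D^+$. Followed by~$h$, the second map thus restricts to~$\pm\nu$ on~$D^+$, and so it corresponds to~$\pm\nu$ under~\eqref{eq:free}. On orbit spaces, the first map is the collapse of~$M$ onto a disc in the top cell, which is~$\pm c$. The naturality of~\eqref{eq:free} gives the claim.
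\end{proof}

\subsection{Detection}

\begin{theorem}\label{thm:counter}
Let~$\SS\to R$ be a map of spectra such that the image of~$\nu$ in~$\pi_3R$ is not divisible by~$2$. Then the image of~$g$ in~$[\,\Sigma^\infty_+\B V\,,\,R\,]$ is not zero. In particular, the element~$g\in\J_1(V)$ does not lie in~$\I_{1,2}(V)$, and Ravenel's conjecture fails for~$n=1$ and~$p=2$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:test}, it suffices to show that~$\nu c\neq0$ in~$R^0(M)$. The collapse~$c$ factors as
\begin{equation*}
M_+\longrightarrow\RP^1\wedge\RP^2=S^2\cup_2e^3\longrightarrow S^3.
\end{equation*}
The map from a product to the smash product has a stable section, so the first arrow is injective in~$R$-cohomology. The cofibration sequence
\begin{equation*}
S^2\cup_2e^3\longrightarrow S^3\overset{\pm2}{\longrightarrow}S^3
\end{equation*}
shows that the second arrow kills precisely the subgroup~$2\,\pi_3R$ of~$\pi_3R$. By hypothesis, it does not kill~$\nu$.

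By~\eqref{eq:nu}, this applies to~$R=\L_{\K(1)}\SS$ at the prime~$2$. It then applies to~$\L_1\SS$, through which the unit of~$\L_{\K(1)}\SS$ factors.
\end{proof}

Together with Theorem~\ref{thm:positive}, this shows that the image of~$g$ has order exactly two.

\section{Further examples}\label{sec:examples}

Nothing in this section is needed for the proofs above.

\begin{example}
If~$V\leqslant G$, then any element of~$\J_1(G)$ that restricts to~$\pm g$ is again a counterexample. As observed in~\cite{Szymik}, this covers the groups with~$V$ as a retract, and the element~$[A_4/C_2]-[A_4/C_3]-[A_4/V]+1$ for the alternating group~$A_4$.

The Hopf map supplies further such elements. The maps~$h$ and~$a$ are equivariant for the full automorphism group~$\SO(3)$ of~$\HH$, and every rotation has an axis. The proof of Proposition~\ref{prop:Hopf} therefore shows that~$ha\in\J_1(G)$ for each finite subgroup~$G$ of~$\SO(3)$. It follows that the conjecture fails for those which contain~$V$: the groups~$A_4$,~$S_4$,~$A_5$, and the dihedral groups of order divisible by four.
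\end{example}

\begin{example}
Let~$q\colon D_8\to V$ be the projection from the dihedral group of order eight. The last example of~\cite{Szymik}, on which the main theorem there does not depend, asserts that~$q^*g$ lies in~$\I_{1,2}(D_8)$. The following argument shows that it does not.

For~$G=V$ and~$G=D_8$, all irreducible representations are of real type. The Atiyah--Segal completion theorem~\cite{AtiyahSegal} therefore gives
\begin{equation*}
\KO_2^{-1}(\B G)\cong\eta\cdot\RO(G)/2.
\end{equation*}
The operation~$\psi^3$ acts trivially on this group, because it fixes~$\eta$ and every element of~$G$ is conjugate to its cube. Hence the boundary map
\begin{equation*}
\partial\colon\eta\cdot\RO(G)/2\longrightarrow[\,\Sigma^\infty_+\B G\,,\,\L_{\K(1)}\SS\,]
\end{equation*}
of~\eqref{eq:fibration} is injective. By the proof of Theorem~\ref{thm:positive}, the image of~$g$ is~$\partial z$ for some~$z$, and~$z\neq0$ by Theorem~\ref{thm:counter}. Inflation sends distinct irreducible representations to distinct irreducible representations, so that~$q^*z\neq0$. Thus the image~$\partial(q^*z)$ of~$q^*g$ is not zero.
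\end{example}

\end{document}
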